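# Anderson's criterion for a half-infinite chain with general vanishing diagonal disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean probability $D$ that an excitation placed on the edge site of a half-infinite disordered chain is found there at large times. The site energies are independent, and their common law tends to a point mass. It may be discrete, dilute or heavy-tailed. We prove the following. i) The contribution of the band obeys one explicit law for all these kinds of disorder. ii) Under a non-resonance condition, which cannot be dropped, $D\sim\mathbb E F(V)$ with an explicit function $F$ independent of the distribution. iii) Kozlov's formula for small disorder holds whenever the variance is finite. His formula for binary disorder omits infinitely many terms of leading order, and we supply them.

## I. Introduction, formulation of the problem, and main results

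A chain with independent random site energies is localized at any strength of disorder, even if the energies take only two values [1]. Anderson's criterion [2] measures the degree of localization by the probability that an excitation stays where it was created. We determine this probability for the edge site as the disorder vanishes.

Let
$$(H\psi)_n=\psi_{n+1}+\psi_{n-1}+V_n\psi_n,\qquad n\ge1,\quad \psi_0=0,\tag{1}$$
where the $V_n$ are independent copies of a real random variable $V$. Let $\mu$ be the spectral measure of the edge vector $\delta_1$, and put $w_x=\mu(\{x\})$. Define
$$S(B)=\sum_{x\in B}w_x^2,\qquad W(B)=\mathbb E\,S(B),\qquad D=W(\mathbb R).\tag{2}$$
By Wiener's theorem, $D$ is the long-time average of $\mathbb E|\langle\delta_1,e^{itH}\delta_1\rangle|^2$. The measure $W$ is the "participation function".

Kozlov [3] calculated $D$ and $W$ by formal perturbation theory for dilute binary disorder and for small disorder with finite moments. He later treated laws without moments by the same approach, and found that $D$ is linear in the disorder for the Lloyd model [4]. Eigenfunction statistics at weak disorder have also been calculated far from the ends of a chain [5] and, for white noise, at its boundary [6]. These are derivations at the level of theoretical physics. We know of no earlier proof of the asymptotics of $D$. The difficulty is that time tends to infinity before the disorder tends to zero.

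Let the law of $V$ depend on a parameter $q\to0$. We assume throughout that, for some $\beta\in(0,1]$,
$$\big|\mathbb E[V;|V|\le1]\big|+\mathbb E[V^2;|V|\le1]+\mathbb E[|V|^\beta;|V|>1]\le Cq,\tag{3}$$
and that
$$q^{-1}\min(v^2,1)\,\mathbb P(V\in dv)\to\sigma^2\delta_0(dv)+\min(v^2,1)\,\Lambda(dv)\ne0,\tag{4}$$
where $\Lambda$ is a measure on $\mathbb R\setminus\{0\}$. Convergence of finite measures means weak convergence. If (3) holds with $q=\mathbb E\min(V^2,1)$, then (4) is automatic along subsequences.

Consider a single defect of energy $v$ at site $n$ of the ordered chain. If $n|v|>1$, define $r=r_n(v)\in(0,1)$ and the quantities $x_n(v),a_n(v)$ by
$$\sum_{j=1}^n r^{2j-1}=\frac1{|v|},\qquad x_n(v)=\operatorname{sign}(v)\Big(r+\frac1r\Big),\qquad a_n(v)=\frac{(1-r^2)\,r^{2n}}{\sum_{j=1}^n(2j-1)r^{2j}}.\tag{5}$$
They are the energy and the edge weight of the bound state of the defect. Put
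$$W_{\rm b}=\int\Lambda(dv)\sum_{n>1/|v|}a_n(v)^2\,\delta_{x_n(v)}.$$

The main results are as follows.

**1. The band.** The restriction of $q^{-1}W$ to $[-2,2]$ converges to
$$\frac{(4-x^2)^{3/2}}{4\pi}\,g(x)\,dx,\qquad g(x)=\frac{\sigma^2}{4-x^2}+\int\ln\Big(1+\frac{v^2}{4-x^2}\Big)\Lambda(dv).\tag{6}$$

**2. The bound states and the value of $D$.** Every limit point of the restriction of $q^{-1}W$ to $|x|>2$ is at most $W_{\rm b}$. Suppose that
$$\Lambda\big(\{v(1-r_n(v)^{2n})\}\big)=0\quad\text{for }\Lambda\text{-almost every }v\text{ and all }n>1/|v|.\tag{7}$$
Then this restriction converges to $W_{\rm b}$, and
$$D=(1+o(1))\,\mathbb EF(V)=q\Big(\frac{\sigma^2}2+\int F\,d\Lambda\Big)+o(q).\tag{8}$$
Here, with $|v|=2\sinh t$,
$$F(v)=3t-2(1-e^{-2t})+\frac{1-e^{-4t}}4+\sum_{n>1/|v|}a_n(v)^2.\tag{9}$$
Condition (7) holds whenever $\Lambda$ has at most one atom of each sign. There is a three-valued law for which (7) and (8) both fail.

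**3. Binary disorder.** If $V=\varepsilon\neq0$ with probability $q$ and $V=0$ otherwise, then $D/q\to F(\varepsilon)$. Equations (4) and (5) of [3] omit all terms with $n\ge2$. The coefficient given there is therefore too small for every $\varepsilon\ne0$.

**4. Small disorder.** Let $V=\Delta\omega$ with $\Delta\to0$. If $\omega$ has mean zero and variance $M_2\in(0,\infty)$, then $D\sim\Delta^2M_2/2$, as predicted in [3]. If $\omega$ is symmetric and $\mathbb P(|\omega|>t)$ varies regularly with index $-\alpha$, where $0<\alpha<2$, then
$$D\sim\mathbb P(|\omega|>1/\Delta)\;\alpha\int_0^\infty F(v)\,v^{-1-\alpha}\,dv.\tag{10}$$

We obtain no rate for the errors $o(q)$. Weak convergence also does not resolve features of vanishing width, such as the band-centre anomaly.

## II. Statistics of the edge Green's function

Below, $c$ and $C$ denote positive constants independent of $q$, and $q$ is sufficiently small. For $|x|<2$ we write $x=2\cos k$ and $s=\sin k>0$. Taylor's formula and (3) give, for $f(0)=0$,
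$$|\mathbb Ef(V)|\le Cq\Big(\|f\|_{C^2[-1,1]}+\sup_{|v|>1}|v|^{-\beta}|f(v)|\Big).\tag{11}$$

The edge Green's function is $m(z)=\int(x-z)^{-1}\mu(dx)$. Adding one site to the chain shows, as in [3], that $m$ has the law of $1/(V-z-m)$, with $V$ independent of $m$.

**Lemma 1.** *Let $x$ be uniform on a compact interval $J\subset(-2,2)$ and independent of the potential. For fixed $\delta>0$, the pairs $(x,m(x+i\delta q))$ are tight in $J\times\mathbb C^+$ as $q\to0$. Every limit $(x,m)$ in law satisfies*
$$\mathbb E(\operatorname{Im}m)^2=\frac1{|J|}\int_J\Big(s^2+\frac{s^3g(x)}\delta\Big)dx.\tag{12}$$

The proof combines a form of Kotani's identity [7] with the symmetry between moments of orders $p$ and $1-p$, familiar for the local density of states [8].

*Proof.* Put $u=(m+\cos k)/s$, $b=V/s$ and $\eta=\delta q/s$. Adding a site replaces $u$ by
$$u'=\mathcal R_k(u+i\eta-b),\qquad \mathcal R_k(u)=\frac{u\cos k-s}{su+\cos k}.$$
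In the coordinate $(u-i)/(u+i)$, the map $\mathcal R_k$ is a rotation by $-2k$. It preserves $\Psi(u)=\ln\big(|u+i|^2/(4\operatorname{Im}u)\big)$. Hence
$$\Psi(u')=\Psi(u)-X+Z,\qquad X=\ln\Big(1+\frac\eta{\operatorname{Im}u}\Big),\quad Z=2\ln\Big|1+\frac{i\eta-b}{u+i}\Big|.$$
For fixed $q$, the variable $\Psi$ is integrable. This follows from the recursion, the bound $|m|\le1/\operatorname{Im}z$ and the logarithmic moment of $V$. Thus
$$\mathbb E[X\mid x]=\mathbb E[Z\mid x].\tag{13}$$

We have $|Z|\le2\ln(1+|b|+\eta)$, and the first two $b$-derivatives of $Z$ are bounded uniformly in $u$. Therefore $\mathbb E[Z^2\mid x,u]\le Cq$. By (11), the functions $h_q(x,u)=q^{-1}\mathbb E[Z\mid x,u]$ are uniformly bounded and locally equicontinuous. They are harmonic in $u$, and
$$h_q(x,i)=q^{-1}\mathbb E\ln\big((1+\eta/2)^2+b^2/4\big)\to\delta/s+g(x).\tag{14}$$

By (13), $\mathbb EX\le Cq$, so $1/\operatorname{Im}m$ is tight. Since $|1/(V-z-m)|\le1/\operatorname{Im}m$, so is $|m|$. This proves tightness.

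In any limit, the conditional law of $u$ given $x$ is invariant under $\mathcal R_k$. Almost surely $k/\pi$ is irrational, so this law is invariant under all rotations about $i$. Pass to a subsequence on which $h_q$ converges. The mean value property and (14) give
$$q^{-1}\mathbb E[s^3Z]\to\mathbb E[\delta s^2+s^3g].\tag{15}$$

Next we show that $X/q$ is uniformly integrable as $q\to0$. Let $\chi$ be convex, with $\chi'=0$ below $N$, $\chi'=1$ above $2N$, and $\chi''\le1/N$. Stationarity gives
$$\mathbb E[\chi(\Psi)-\chi(\Psi-X)]=\mathbb E[\chi(\Psi-X+Z)-\chi(\Psi-X)]\le Cq\big(\mathbb P(\Psi>N)+1/N\big).$$
Since $\Psi-X\ge-\ln\big(4(\operatorname{Im}u+\eta)\big)$, the left side is at least $\mathbb E[X;\operatorname{Im}u+\eta\le e^{-2N}/4]$. Off this event $X/q$ is bounded for small $q$. Uniform integrability follows.

Equations (13) and (15) now yield, in the limit,
$$\mathbb E[s^2/\operatorname{Im}u]=\mathbb E[s^2+s^3g/\delta].$$
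On the circle $(u-i)/(u+i)=\rho e^{i\phi}$, the function $\operatorname{Im}u$ is the Poisson kernel. Its square and its reciprocal have the same angular mean, $(1+\rho^2)/(1-\rho^2)$. Hence $\mathbb E[s^2/\operatorname{Im}u]=\mathbb E[s^2(\operatorname{Im}u)^2]$, which proves (12). ∎

## III. General vanishing disorder

Lemma 1 describes $\mu$ at resolution $q$. To reach its atoms we must control rare large weights and exclude splitting on finer scales. The next three lemmas, proved in the Appendix, do this.

Choose $\theta_N\downarrow0$ with $\Lambda(\{\pm\theta_N\})=0$, and put
$$\mathcal A_N=\Big\{\max_{n\le N}|V_n|>\theta_N\Big\},\qquad \Omega_K=\{x:\ |x|\ge2\ \text{ or }\ \mu([x-q,x+q])>Kq\}.$$

**Lemma 2.** $\displaystyle\lim_{N,K\to\infty}\limsup_{q\to0}q^{-1}\mathbb E[S(\Omega_K);\mathcal A_N^c]=0$.

**Lemma 3.** *Let $J$ be a sufficiently small compact interval around a point $2\cos k$ with $k/\pi$ irrational. Let $x_0$ be uniform on $J$ and independent of the potential, and put $I=[x_0,x_0+q]$. Then*
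$$q^{-2}(\mu\otimes\mu)\{(x,y)\in I^2:\ 0<|x-y|\le\delta q\}\to0$$
*in probability, as $q\to0$ and then $\delta\to0$.*

**Lemma 4.** *Suppose that $\Lambda\ne0$, $1/|v|<n\le N$ and $\Lambda(\{v(1-r_n(v)^{2n})\})=0$. Replace $(V_1,\dots,V_N)$ by deterministic vectors converging to $v\delta_n$. For every $\epsilon>0$, with probability tending to one, there is an $x$ with $|x-x_n(v)|<\epsilon$ and $w_x>a_n(v)-\epsilon$.*

We first examine the event $\mathcal A_N$. Let $H_0$ be the ordered chain and $x=r+1/r>2$. The entries $(1,n)$ and $(n,n)$ of $(x-H_0)^{-1}$ are $r^n$ and $G=\sum_{j\le n}r^{2j-1}$. A defect $v>0$ at site $n$ produces an eigenvalue when $vG=1$. The eigenvector is $(x-H_0)^{-1}\delta_n$, and its squared norm is $-dG/dx$. This gives (5), and negative $v$ is symmetric. There is no eigenvalue in $[-2,2]$, since no nonzero free solution is square summable there.

By (3) and (4), the law of the potential, restricted to $\mathcal A_N$ and divided by $q$, converges in the product topology to
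$$\sum_{n\le N}\int_{|v|>\theta_N}\Lambda(dv)\,\delta_{v\delta_n}.\tag{16}$$
The measure $\mu$ depends continuously on the potential. For closed $B$ and bounded continuous $f\ge0$, the functional
$$\int_Bf\,dS=\iint f(x)\mathbf 1_{\{x=y\in B\}}\,\mu(dx)\mu(dy)$$
is upper semicontinuous in $\mu$. Therefore
$$\mathbb E[S([-2,2]);\mathcal A_N]=o(q),\qquad \limsup_{q\to0} q^{-1}\mathbb E\Big[\int f\,dS;\mathcal A_N\Big]\le\int f\,dW_{\rm b}.\tag{17}$$

### A. Contribution of the region $|x|\le2$

Lemma 2 and (17) give
$$\lim_{K\to\infty}\limsup_{q\to0}q^{-1}\mathbb E\,S(\Omega_K\cap[-2,2])=0.\tag{18}$$
Outside $\Omega_K$ we have $S\le Kq\mu$, and $\mathbb E\mu$ converges to the semicircle law. Thus $q^{-1}W$ has bounded mass on $[-2,2]$, and its limit points there are absolutely continuous. It suffices to identify them on the intervals $J$ of Lemma 3.

Take $x_0$ as in that lemma and put
$$M_q(z)=m(x_0+qz),\qquad \xi_q(B)=q^{-1}\mu(x_0+qB),\qquad Y_q=\sum_{t\in[0,1]}\xi_q(\{t\})^2.$$
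By Lemma 1, $M_q(i)$ is tight in $\mathbb C^+$, so the Herglotz functions $M_q$ are tight. Along a subsequence we may couple them so that $M_q\to M$ locally uniformly, almost surely. Then $\xi_q\to\xi$ vaguely, where
$$\operatorname{Im}M(i\delta)=b_0\delta+\int\frac{\delta\,\xi(dt)}{t^2+\delta^2},\qquad 0\le b_0\le\operatorname{Im}M(i).$$
Shifting $x_0$ by $O(q)$ changes its law by $O(q)$ in total variation. Hence $\xi$ is stationary, and almost surely it has no atom at $0$ or $1$.

Let $Y=\sum_{t\in[0,1]}\xi(\{t\})^2$. Stationarity and the convolution rule for Poisson kernels give
$$\frac{2\delta}\pi\,\mathbb E\Big(\int\frac{\delta\,\xi(dt)}{t^2+\delta^2}\Big)^2=\mathbb E\int_{[0,1]}\xi(dt)\int_{\mathbb R}\frac{4\delta^2\,\xi(dt')}{(t-t')^2+4\delta^2}.$$
By (12), both sides are finite and $\mathbb Eb_0^2<\infty$. As $\delta\to0$, the right side decreases to $\mathbb EY$. Thus (12) yields
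$$|J|\,\mathbb EY=\frac2\pi\int_Js^3g\,dx.\tag{19}$$

The integral of $(1-|t-t'|/\delta)_+$ over $[0,1]^2$ against $\xi_q\otimes\xi_q$ converges to the same integral for $\xi$. The latter decreases to $Y$ as $\delta\to0$. Lemma 3 therefore implies $Y_q\to Y$ in probability.

If $Y_q>K^2$, the whole window $[x_0,x_0+q]$ lies in $\Omega_K$. Consequently
$$|J|\,\mathbb E[Y_q;Y_q>K^2]\le q^{-1}\mathbb E\,S(\Omega_K\cap[-2,2]),$$
and (18) gives $\mathbb EY_q\to\mathbb EY$.

Finally, $|J|\,\mathbb EY_q$ lies between the values of $q^{-1}W$ on $J$ shrunk by $q$ and on $J$ enlarged by $q$. Every limit point thus gives $J$ the mass (19). Since $8s^3=(4-x^2)^{3/2}$, result 1 follows.

### B. Contribution of the region $|x|>2$

Lemma 2 and (17) show that, for bounded continuous $f\ge0$,
$$\limsup_{q\to0} q^{-1}\int_{|x|>2}f\,dW\le\int f\,dW_{\rm b}.$$
Now assume (7), and condition on $V_1,\dots,V_N$. Lemma 4, the convergence (16) and Fatou's lemma give
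$$\liminf_{q\to0} q^{-1}\int_{|x|>2}f\,dW\ge\int_{|v|>\theta_N}\Lambda(dv)\sum_{1/|v|<n\le N}f(x_n(v))\,a_n(v)^2.$$
Letting $N\to\infty$ proves convergence to $W_{\rm b}$. This measure is finite, because $a_n\le n^{-2}$ implies $\sum_{n>1/|v|}a_n^2\le C\min(|v|^3,1)$.

To integrate (6), put $|v|=2\sinh t$ and use
$$\ln\Big(1+\frac{\sinh^2t}{\sin^2k}\Big)=2t+2\sum_{p\ge1}\frac{1-e^{-2pt}}p\cos2pk.$$
Integration over $(0,\pi)$ against
$$\frac4\pi\sin^4k=\frac4\pi\Big(\frac38-\frac12\cos2k+\frac18\cos4k\Big)$$
gives the first three terms of (9). The function $F$ is continuous, equals $v^2/2+O(|v|^3)$ near zero, and grows logarithmically. Both forms of (8) now follow from (3) and (4).

### C. Resonant defects

A defect of energy $v(1-r^{2n})=\operatorname{sign}(v)(1/r-r)$, placed deep in the chain, has its level at $x_n(v)$. Condition (7) makes this coincidence rare. We show that it cannot be omitted.

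Let $V$ equal $2$ and $3/2$ with probability $q$ each, and $0$ otherwise. Then $x_1(2)=5/2$ and $a_1(2)=3/4$. Consider the event that $V_1=2$, that $V_\ell=3/2$ for some $\ell\in[1/q,2/q]$, and that all other $V_j$ with $j\le3\ell$ vanish. Its probability is at least $cq$.

Let $\phi_j=2^{-j}$ and $\phi'_j=2^{-|j-\ell|}$, both cut off beyond $3\ell$. On this event
$$(H-\tfrac52)\phi=\tfrac32\,2^{-\ell}\delta_\ell+O(8^{-\ell}),\qquad (H-\tfrac52)\phi'=3\cdot2^{-\ell}\delta_1+O(4^{-\ell}).$$
Suppose that a sequence of such potentials has normalized eigenvectors $\psi$ with energies $5/2+e$, where $e\to0$ and $\psi_1^2\to3/4$. Up to sign, $\psi$ converges pointwise to the unit vector $(\sqrt3\,2^{-j})_j$, hence in norm. So $\psi_\ell\to0$. Pairing the first identity with $\psi$ gives $e=o(2^{-\ell})$. Pairing the second gives $|e|\ge c2^{-\ell}$, a contradiction.

On our event $\mu$ converges to the measure of the single defect, whose only atom has mass $3/4$. It follows that $S(\mathbb R)\le(3/4)^2-c$ there. This improves the upper bound in (17) by a positive constant, and so
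$$\limsup_{q\to0} D/q<F(2)+F(3/2).$$
This completes result 2.

## IV. Binary disorder

Here $\sigma=0$ and $\Lambda=\delta_\varepsilon$. Condition (7) holds because $0<r<1$. Thus
$$\lim_{q\to0}\frac Dq=\frac1{4\pi}\int_{-2}^2(4-x^2)^{3/2}\ln\Big(1+\frac{\varepsilon^2}{4-x^2}\Big)dx+\sum_{n>1/|\varepsilon|}a_n(\varepsilon)^2.$$
The term $n=1$ is $(1-\varepsilon^{-2})^2$, present for $|\varepsilon|>1$. It is the edge state found in [3]. Further positive terms enter at each threshold $|\varepsilon|=1/n$.

These terms are lost in the Appendix of [3]. The iterates $\theta_n(U)$ used there are the edge Green's functions with one defect at site $n$. They are treated as finite, but they have poles at $U=x_n(\varepsilon)$.

For example, take $\varepsilon=8/5$ and $n=2$. The vector $(1,\frac52,\frac54,\frac58,\dots)$ is an eigenvector with energy $5/2$ and edge weight $3/28$. Its term is about one per cent of the total, well below the numerical accuracy quoted in [3].

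## V. Small disorder with finite or infinite variance

Let $V=\Delta\omega$. If $\omega$ is centred with variance $M_2$, take $q=\Delta^2$. Then (3) and (4) hold with $\sigma^2=M_2$ and $\Lambda=0$. Hence $\Delta^{-2}W$ converges to $M_2\sqrt{4-x^2}\,dx/4\pi$ on $[-2,2]$, a measure of mass $M_2/2$.

In the symmetric, regularly varying case take $q=\mathbb P(|\omega|>1/\Delta)$. Karamata's theorem gives (3) for $\beta<\min(\alpha,1)$. It also gives (4), with $\sigma=0$ and $\Lambda(dv)=\frac\alpha2|v|^{-1-\alpha}dv$. This measure has no atoms, so (10) follows. The density (6) becomes
$$\frac{(4-x^2)^{(3-\alpha)/2}}{4\sin(\pi\alpha/2)}.$$
For the Lloyd model $q\sim2\Delta/\pi$, and
$$\frac D\Delta\to\frac{16}{3\pi}+\frac2\pi\sum_{n\ge1}\int_{1/n}^\infty\frac{a_n(v)^2}{v^2}\,dv.$$

## Appendix

### A. Transfer matrices and masses of intervals

Let $p_n(x)$ solve the eigenvalue equation with $p_0=0$ and $p_1=1$. These polynomials, for $n\geq1$, are orthonormal in $L^2(\mu)$, and $w_x=1/\sum_np_n(x)^2$. Put $K_\ell(x,y)=\sum_{n\le\ell}p_n(x)p_n(y)$. Then
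$$\int K_\ell(x,y)^2\mu(dy)=K_\ell(x,x).\tag{20}$$

For a solution $\psi$, write $\boldsymbol\psi_n=(\psi_{n+1},\psi_n)$. The transfer matrix $T_{a,b}$ maps $\boldsymbol\psi_a$ to $\boldsymbol\psi_b$. It has determinant one and depends on the sites in $(a,b]$.

For $|x|<2$ we use the Prüfer coordinate $\zeta_n=\psi_{n+1}-e^{-ik}\psi_n$, so that $\operatorname{Im}\zeta_n=s\psi_n$. One step is multiplication by $e^{ik}$, followed by the shear $\zeta\mapsto\zeta-(V_n/s)\operatorname{Im}\zeta$. In the norm $|\zeta|$, put
$$\Gamma_\ell(x)=\max_{0\le n\le\ell}\|T_{0,n}\|,\qquad \tau(x)=\min\{n:\ \|e^{-ink}T_{0,n}-1\|>1/10\}.$$
Let $\tau'$ be the next such time when the product is restarted at $\tau$. Uniformly in $|x|<2$,
$$\mathbb P(\tau\le\ell)\le Cq\ell/s^2,\qquad \mathbb P(\tau'\le\ell)\le(Cq\ell/s^2)^2.\tag{21}$$

To see this, assume $q\ell\le s^2$, and replace $V_n$ by $V_n\mathbf 1_{\{|V_n|\le1\}}$ at a cost $Cq\ell$ in probability. Up to time $\tau$, each increment of $e^{-ink}T_{0,n}$ is $V_n/s$ times a bounded predictable matrix. By (3), the stopped sum has drift $O(q\ell/s)$ and martingale variance $O(q\ell/s^2)$. Chebyshev's inequality gives the first bound. The second holds because $\tau'-\tau$ is an independent copy of $\tau$.

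Suppose $\Gamma_\ell(x)\le\Gamma$. Variation of constants, as in [9], gives $p(y)=p(x)+(y-x)\mathcal Vp(y)$ in $\mathbb R^\ell$. The entries of $\mathcal V$ are at most $\Gamma^2/s$ in modulus. If $|y-x|\le s/(3\ell\Gamma^2)$, it follows that $\|p(y)-p(x)\|\le\|p(x)\|/2$. Also $|p_n(x)|+|p_{n+1}(x)|\ge|\zeta_n|\ge1/\Gamma$. Thus
$$K_\ell(x,y)\ge\tfrac12K_\ell(x,x)\ge c\ell/\Gamma^2\qquad\text{for }|y-x|\le s/(3\ell\Gamma^2).\tag{22}$$
By (20),
$$\mu\{y:\ |y-x|\le s/(3\ell\Gamma^2)\}\le4/K_\ell(x,x)\le C\Gamma^2/\ell.\tag{23}$$

If $\tau(x)>\ell\ge2/s$, then $|sp_n-\sin nk|\le1/10$ for $n\le\ell$, and $\sum_{n\le\ell}\sin^2nk\ge\ell/4$. In this case we get the sharper bound
$$\mu\{y:\ |y-x|\le s/(4\ell)\}\le Cs^2/\ell.\tag{24}$$

### B. Proof of Lemma 2

*The band edges.* Put $\mathcal E_0=\mathbb R$ and $\mathcal E_j=\{|x|\ge2\cos2^{-j}\}$ for $j\ge1$. Take $\ell=2^j$, $k=1/\ell$ and $x=2\cos k$, and suppose $\tau(x)>\ell$. Then
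$$p_{n+1}-p_n\cos k\ge\cos1-1/10>0\qquad(n\le\ell).$$
So $p_1(x),\dots,p_\ell(x)$ are positive. Moreover $p_n(x)\ge c\ell$ for $\ell/2\le n\le\ell$.

Induction on the ratios $p_{n+1}/p_n$ shows that $p_n(y)\ge p_n(x)$ for $y\ge x$ and $n\le\ell$. By (20), $\mu([x,\infty))\le C\ell^{-3}$. The lower edge is symmetric. By (21), for a suitable $C_0\ge1$,
$$\mathbb P\big(\mu(\mathcal E_j)>C_08^{-j}\big)\le Cq8^j.$$

Let $j^*$ be the first index for which this event occurs. On $\mathcal A_N^c$ we have $j^*\ge j(N)$, with a deterministic $j(N)\to\infty$. Indeed, for fixed $j$, sufficiently small $V_1,\dots,V_\ell$ force $\tau>\ell$. Since $S(\mathcal E_{j^*})\le\mu(\mathcal E_{j^*-1})^2$,
$$\mathbb E[S(\mathcal E_{j^*});\mathcal A_N^c,\ j^*<\infty]\le C\sum_{j\ge j(N)}64^{-j}q8^j\le Cq8^{-j(N)}.\tag{25}$$
If $j^*=\infty$, then $\mu(\{|x|\ge2\})=0$.

*The shells.* It remains to treat the shells $\mathcal E_j\setminus\mathcal E_{j+1}$ on the event $j<j^*$. Put $h=2^{-j}$. On the shell $s\asymp h$, and its length is of order $h^2$.

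For $x$ in the shell, $[x-q,x+q]$ lies in some $\mathcal E_i$ with $i\le j$ and $4^{-i}\le C(h^2+q)$. Its mass is thus at most $C(h^3+q)$. For large $K$, only shells with $h^3\ge cKq$ can meet $\Omega_K$.

Fix such a shell and an integer $\ell_0\asymp1/h$ with $\ell_0\ge2/\min s$. For $\ell=\ell_0,2\ell_0,\dots$, take nested partitions of the shell into $O(h\ell)$ intervals of length at most $\min s/(8\ell)$. Put $y=q\ell/h^2$. Stop at the first scale with $y\ge C_1/K$, where $C_1$ is a large constant. All scales used then have $y\le C/K$.

Call an interval *bad* if $\tau\le\ell$ at its centre, and *good* otherwise. By (24), the $q$-neighbourhood of a good interval at the last scale has mass at most $Cq/y\le Kq$. Such an interval misses $\Omega_K$.

Every point of $\Omega_K$ in the shell therefore lies in a first bad interval $I$. This interval has $\mu(I)\le Ch^2/\ell$: use (24) for its parent, or $j<j^*$ at the initial scale. Let $\mathcal B_I$ be the event that $I$ is bad and obeys this mass bound. By (21),
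$$\mathbb E[S(I);\mathcal B_I]\le C(h^2/\ell)^2y.\tag{26}$$

Summing (26) over scales would lose a logarithm, so we improve it. Put $M=y^{-1/16}$, $t=\lceil y^{-1/4}\rceil$ and $\Gamma=CM/h$. Cover $I$ by $O(t\Gamma^2)$ intervals of the form (23), with $t\ell$ in place of $\ell$ and centres in $I$. Consider two conditions:

(a) $|V_n|\le M$ for all $n\le t\ell$;

(b) $\tau'>t\ell$ at each of the new centres.

If both hold, then $\Gamma_{t\ell}\le\Gamma$ at these centres. Every atom in $I$ is then at most $C\Gamma^2/(t\ell)$, and $S(I)\le C\mu(I)\Gamma^2/(t\ell)$.

The probability that $I$ is bad and (a) fails is at most $Cy(M^{-\beta}+ty)$, because badness is independent of the sites beyond $\ell$. The probability that (b) fails is at most $Ct\Gamma^2(ty)^2$. Hence (26) also holds with the additional factor
$$\frac{M^2}{th^4}+M^{-\beta}+ty+\frac{t^3M^2y}{h^2}\le Ch^{-4}y^{\beta/16}.$$

Take the geometric mean of the two bounds and sum over the $O(h\ell)$ intervals. The result is $Cqh\,y^{\beta/32}$. Summing over dyadic $\ell$ and $h$ gives $CqK^{-\beta/32}$. Together with (25), this proves the lemma. ∎

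### C. Two independent boxes

We use the two-box method of localization theory; see [1] and especially [10]. Here it must work on the scale $1/q$, with constants independent of $q$.

Let $B,B'$ be independent random finite unions of closed intervals. Suppose each contains any given point with probability at most $\epsilon$. Then
$$\mathbb P(B\cap B'\ne\emptyset)\le\epsilon\,(\mathbb E\#B+\mathbb E\#B'),\tag{27}$$
where $\#$ counts components. Indeed, the leftmost common point is the left endpoint of a component of one of the sets.

Let $L\ge1/q$ and $\rho_L>0$, and use Euclidean norms. Suppose that at every point of a set $E$ of energies, either
$$\rho_L\|\mathbf p_L\|^2\ge1\qquad\text{or}\qquad\sum_{2L<n\le4L}p_n^2\le\rho_LL\big(\|\mathbf p_L\|^2+\|\mathbf p_{5L}\|^2\big).\tag{28}$$
Then orthonormality gives
$$\int_E\min\Big(1,\ q\sum_{2L<n\le4L}p_n^2\Big)d\mu\le qL\rho_L\int\big(\|\mathbf p_L\|^2+\|\mathbf p_{5L}\|^2\big)d\mu=4qL\rho_L.\tag{29}$$

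### D. Proof of Lemma 3

*Estimates at a fixed energy.* On compact subsets of the band, the Prüfer and Euclidean norms are uniformly equivalent. A shear multiplies $|\zeta|$ by $d(\phi,b)=|e^{i\phi}-b\sin\phi|$, where $\phi=\arg\zeta$ and $b=V/s$. This factor lies between $(1+|b|)^{-1}$ and $1+|b|$.

By (11), $\mathbb Ed^\beta\le1+Cq$. The maximal inequality for positive supermartingales gives
$$\mathbb P(\Gamma_\ell(x)>t)\le Ce^{Cq\ell}t^{-\beta}.\tag{30}$$

The angular mean of $d^{-2}$ is one, since shears preserve area. By strict concavity, the angular mean of $d^{-\beta/2}$ is less than one for $b\neq0$. It is at most $1-c\min(b^2,1)$: for small $b$ use $d^{-2}=1+b\sin2\phi+O(b^2)$, and for large $b$ the mean tends to zero.

By (4) and (11), the functions $f_q(\phi,x)=q^{-1}(\mathbb Ed^{-\beta/2}-1)$ are bounded and equicontinuous, with angular means at most $-c$. An irrational rotation is equidistributed. Hence there are a fixed $\ell$ and a compact neighbourhood of the given energy on which
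$$\sum_{j=1}^\ell f_q(\phi+jk,x)\le-1\quad\text{for all }\phi.$$
We work in this neighbourhood, and take $J$ in its interior.

During $\ell$ steps, the product converges in probability to the free rotation and has bounded $\beta$-th moment. Telescoping gives, uniformly over unit vectors $e$ with Prüfer phase $\phi$,
$$\mathbb E\|T_{0,\ell}e\|^{-\beta/2}=1+q\sum_{j=1}^\ell f_q(\phi+jk,x)+o(q)\le1-q/2.$$
Iteration and Markov's inequality yield, in either norm,
$$\mathbb P\big(\|T_{0,n}e\|\le e^{c_1qn}\big)\le Ce^{-c_1qn}.\tag{31}$$
The same holds for inverse products, because inverting one step amounts to exchanging the two coordinates.

*Decay.* Put $\rho_L=3e^{-c_1qL}$ and $B_L=\{x:\rho_L\|\mathbf p_L\|^2\le1\}$. Let $B_L'$ be the set of energies at which some nonzero real solution satisfies
$$\sum_{2L<n\le4L}\psi_n^2\ge\rho_LL\big(\|\boldsymbol\psi_L\|^2+\|\boldsymbol\psi_{5L}\|^2\big).$$
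These sets depend on disjoint sets of sites, and (28) holds outside their intersection. Each has $O(L)$ components. For $B_L'$, this is because its complement is the set where a $2\times2$ matrix, with polynomial entries of degree $O(L)$, is positive definite.

Each set contains a given energy with probability at most $Ce^{-cqL}$. For $B_L$ this is (31). For $B_L'$, fix $n\in[2L,4L]$ and consider the directions expanded by at most $e^{c_1qL}$ under $T_{n,5L}$ and under $T_{L,n}^{-1}$. These two sets are independent, and each has at most two components in $[0,\pi]$. By (27) and (31), except with probability $Ce^{-c_1qL}$, every solution obeys
$$\|\boldsymbol\psi_n\|\le e^{-c_1qL}\max(\|\boldsymbol\psi_L\|,\|\boldsymbol\psi_{5L}\|).$$
Apply this at $O(qL)$ sites spaced $\lceil1/q\rceil$ apart. By (30), propagation between them costs at most a factor $e^{c_1qL/2}$, except with probability $Ce^{-cqL}$. This gives the bound for $B_L'$.

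The mean number of components meeting the random window $I$ is $O(qL)$. By (27), $I$ meets $B_L\cap B_L'$ with probability at most $CqLe^{-cqL}$. Also, a given energy lies in $I$ with probability at most $Cq$. Sum (29) over $L=2^iL_0$, where $L_0=\lceil R/q\rceil$. We obtain
$$q^{-1}\int_I\min\Big(1,\ q\sum_{n>2L_0}p_n^2\Big)d\mu\to0\tag{32}$$
in probability, as $q\to0$ and then $R\to\infty$.

*Separation.* For fixed $R$, the quantity $\sup_{x\in I}\Gamma_{2L_0}(x)$ is tight. This follows from (30) at $x_0$, since $T_{0,n}(x_0)^{-1}T_{0,n}(x)$ is a product of $n$ factors $1+O(q\Gamma_n(x_0)^2)$.

Applying this with $R=1$, choose $\theta>0$ so small that $K_{\lceil1/q\rceil}(x,x)>2\theta/q$ throughout $I$, with probability close to one. Next choose $R$ large. By (32), with probability close to one,
$$\sum_{n>2L_0}p_n(x)^2\le\theta/q\tag{33}$$
on $I$, outside a set whose mass is an arbitrarily small multiple of $q$.

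Two distinct points satisfying (33) have orthogonal eigenvectors, so $|K_{2L_0}(x,y)|\le\theta/q$. For small $\delta$, with probability close to one, (22) gives $K_{2L_0}(x,y)>\theta/q$ for all $x,y\in I$ with $|x-y|\le\delta q$. Each close pair of distinct points therefore has a member in the exceptional set. Since $\mathbb E\mu(I)\le Cq$, the lemma follows. ∎

### E. Proof of Lemma 4

By symmetry let $v>0$. Write $x_*=x_n(v)=\lambda+1/\lambda$ with $\lambda=e^\kappa>1$, and put $v_*=\lambda-1/\lambda$. By assumption $\Lambda(\{v_*\})=0$.

Let $J\subset(2,\infty)$ be a small compact interval around $x_*$. Use the norm in which the eigenvectors of the free step at $x_*$ are orthonormal. Then
$$\|T_{j-1,j}(x)^{\pm1}\|\le\lambda(1+C|J|+C|V_j|),\qquad x\in J.\tag{34}$$

*Growth in one block.* Given $\epsilon>0$, we claim that $R_1$ and $J$ can be chosen so that, with $\ell=\lceil R_1/q\rceil$,
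$$\mathbb P\big(\ln\|T_{0,\ell}e\|\ge(1-C\epsilon)\kappa\ell\big)\ge1-C\epsilon\tag{35}$$
for all $x\in J$ and all unit vectors $e$. Here all sites are random.

The ratio $z_j=\psi_{j+1}/\psi_j$ obeys $z_j=x-V_j-1/z_{j-1}$ on the projective line. For $V=0$ and $x=x_*$, the point $\lambda$ attracts every point except $1/\lambda$. We make four choices in order.

1. Take $a>0$ with $\Lambda(\{|v'|>3a\})>0$. Whatever $z_{j-1}$ is, one of the events $|V_j|\le a$ and $|V_j|>3a$ forces $|z_j-1/\lambda|\ge a$. Each has probability at least $cq$. Take $R_1$ so large that such an escape occurs before time $\epsilon\ell$ with probability at least $1-\epsilon$.
2. Take $a'\le a$ so small that, with probability at least $1-\epsilon$, no $V_j$ in the block lies within $2a'$ of $v_*$.
3. Take a small interval $O$ around $\lambda$ and shrink $J$, so that $z_{j-1}\in O$ and $|V_j-v_*|>2a'$ imply $|z_j-1/\lambda|\ge a'$. Take them also so small that a free step starting in $O$ expands by at least $e^{(1-\epsilon/2)\kappa}$.
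4. Take $\ell_1$ large and $a''$ small, and shrink $J$ again. We require that steps with $|V_j|\le a''$ preserve $O$ and expand there by at least $e^{(1-\epsilon)\kappa}$, and that $\ell_1$ such steps carry $\{|z-1/\lambda|\ge a'\}$ into $O$.

Sites with $|V_j|>a''$ have probability $O(q)$. With probability $1-o(1)$, they number $o(\ell)$, they are more than $\ell_1$ apart, and none occurs within $\ell_1$ steps after the first escape. All but $2\epsilon\ell$ steps then expand by at least $e^{(1-\epsilon)\kappa}$. The others are controlled by (34), since $\mathbb E\ln(1+C|V|)\to0$. This proves (35).

By (34), $\mathbb E\|T_{0,\ell}e\|^{-2/\ell}\le C$, independently of $\epsilon$. For small $\epsilon$, (35) and the Cauchy–Schwarz inequality give $\mathbb E\|T_{0,\ell}e\|^{-1/\ell}\le e^{-0.95\kappa}$. Iterating, we obtain for any fixed $C'$
$$\mathbb P\big(\|T_{0,j}e\|\le C'e^{0.9\kappa j}\big)\le Ce^{-cqj}.\tag{36}$$
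The $N$ prescribed initial sites only change the constants.

*Distant sites.* Let $B_L\subset J$ be the set where both $|p_L|$ and $|p_{L+1}|$ are at most $e^{\kappa L/2}$. Let $B_L'\subset J$ be the set where both entries of the first column of $T_{L,5L}$ are at most $e^{3.6\kappa L}$ in modulus. These sets are independent.

Up to sign, the four polynomials are characteristic polynomials of boxes. Their roots are real, so every component of a sublevel set of their modulus contains a root. By the min–max principle, the number of roots in $J$ is at most the number of sites with $V_j>(\inf J-2)/2$. Thus $\mathbb E\#B_L+\mathbb E\#B_L'\le CqL$ for $L\ge1/q$. By (27) and (36),
$$\mathbb P(B_L\cap B_L'\ne\emptyset)\le CqLe^{-cqL}.$$

For small $J$, (34) and Markov's inequality with exponent $\beta$ show that
$$\|T_{L,j}\|,\ \|T_{j,5L}\|\le Ce^{3.3\kappa L}\qquad(x\in J,\ 2L\le j\le4L),$$
except with probability $e^{-cL}$. Inserting the orthonormal basis along and across $\mathbf p_j$ in $T_{L,5L}=T_{j,5L}T_{L,j}$, and using determinant one, gives
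$$\|\mathbf p_j\|\,\|T_{L,5L}\|\le\|\mathbf p_L\|\,\|T_{j,5L}\|+\|\mathbf p_{5L}\|\,\|T_{L,j}\|.$$
So (28) holds outside $B_L\cap B_L'$, with $\rho_L=Ce^{-0.6\kappa L}$.

Sum (29) over $L=2^iL_0$, where $L_0=\lceil R/q\rceil$. For large $R$, with probability as close to one as we wish,
$$\int_J\min\Big(1,\sum_{j>2L_0}p_j^2\Big)d\mu\le Ce^{-c/q}.\tag{37}$$

*Nearer sites.* Fix $R$. With probability as close to one as we wish, the restriction of $H$ to $(N,3L_0)$ has no spectrum within $2d$ of $x_*$, for some $d>0$ independent of $q$.

To see this, first exclude a neighbourhood of $v_*$ as in choice 2. Then delete all potentials of modulus at most $a''$, which moves the spectrum by at most $a''$. The number and sizes of the remaining defects are tight. Their distances from each other and from the ends tend to infinity in probability. The free resolvent matrix between them therefore tends to $(x^2-4)^{-1/2}$ times the identity. So an eigenvalue near $x_*$ would require a defect near $v_*$. Taking $a''$ small proves the claim.

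The Combes–Thomas estimate [11] states that, at distance at least $d$ from the spectrum, resolvent entries are bounded by $Ce^{-c|i-j|}$, with constants depending only on $d$. For $|x-x_*|\le d$ and $N<j<3L_0$, it gives
$$|p_j|\le Ce^{-c(j-N)}|p_N|+Ce^{-c(3L_0-j)}|p_{3L_0}|.$$
Square this, integrate and add (37). For every sufficiently small neighbourhood $J'$ of $x_*$ and every fixed $N'>N$,
$$\int_{J'}\min\Big(1,\sum_{j>N'}p_j^2\Big)d\mu\le Ce^{-cN'}+o(1).$$

Since $\mu(J')\to a_n(v)>0$ in probability, for large $N'$ some $x\in J'$ has $\sum_{j>N'}p_j(x)^2$ as small as we wish. For small $J'$ and $q$, the sum $\sum_{j\le N'}p_j(x)^2$ is close to its value for the single defect at energy $x_*$. That value is at most $1/a_n(v)$. Since $w_x=1/\sum_jp_j(x)^2$, the lemma follows. ∎

## References

[1] R. Carmona, A. Klein and F. Martinelli, *Anderson localization for Bernoulli and other singular potentials*, Commun. Math. Phys. **108**, 41 (1987).

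[2] P. W. Anderson, *Absence of diffusion in certain random lattices*, Phys. Rev. **109**, 1492 (1958).

[3] G. G. Kozlov, *Calculation of Anderson localization criterium for a one dimensional chain with diagonal disorder*, arXiv:0810.1846. Our comparisons refer to this version. See also Teor. Mat. Fiz. **162**, 285 (2010).

[4] G. G. Kozlov, *Spectral dependence of the localization degree in the one-dimensional disordered Lloyd model*, Teor. Mat. Fiz. **171**, 124 (2012).

[5] V. E. Kravtsov and V. I. Yudson, *Commensurability effects in one-dimensional Anderson localization: anomalies in eigenfunction statistics*, arXiv:1011.1480.

[6] Y. V. Fyodorov, *Reflection resonances in the one-dimensional Anderson localization: finite-length statistics, Wigner time delay, and boundary eigenfunctions*, arXiv:2608.15562.

[7] B. Simon, *Kotani theory for one dimensional stochastic Jacobi matrices*, Commun. Math. Phys. **89**, 227 (1983).

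[8] A. D. Mirlin, Y. V. Fyodorov, A. Mildenberger and F. Evers, *Exact relations between multifractal exponents at the Anderson transition*, Phys. Rev. Lett. **97**, 046803 (2006).

[9] S. Jitomirskaya and Y. Last, *Power-law subordinacy and singular spectra. I. Half-line operators*, Acta Math. **183**, 171 (1999).

[10] S. Jitomirskaya and X. Zhu, *Large deviations of the Lyapunov exponent and localization for the 1D Anderson model*, arXiv:1803.10697.

[11] M. Aizenman and S. Warzel, *Random Operators*, American Mathematical Society (2015), Chapter 10.
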